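# The capacity of private information retrieval from graph-based storage with colluding servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every pair of $N$ servers shares one file and that any $t$ servers may collude. For every $2\le t\le N-2$, we prove that the capacity of private information retrieval (PIR) is exactly
$$\frac{2t}{N(t^2-t+2)}.$$
For fixed $t$, the same formula holds for almost all storage graphs. A similar exact formula holds for higher replication factors. For an arbitrary linear storage code and an arbitrary collusion pattern, we determine the optimal download to within one file per server. Without collusion, we determine the capacity of every graph up to an absolute constant factor.

## 1. Setting and results

### The model

There are $N$ servers and $n$ independent uniform files $W=(W_1,\dots,W_n)$ of equal size. Entropies and lengths are measured in files, so $H(W_i)=1$.

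In a *replication system*, each file is stored on a nonempty set of servers. A graph is a replication system whose vertices are servers and whose edges are files.

More generally, in a *linear storage system* the database is cut into arbitrarily many stripes, each containing a fixed number of field symbols from every file. Each server stores prescribed linear functions of each stripe, and together the servers determine $W$. For $S\subseteq[N]$, put
$$e(S)=H(W\mid\text{contents of the servers outside }S).$$
In a replication system, $e(S)$ counts the files all of whose copies lie in $S$. In a graph, it counts the edges inside $S$.

A *collusion pattern* $\mathcal T$ is a family of sets of servers that contains all singletons and is closed under taking subsets. The pattern of all sets of size at most $t$ gives *$t$-privacy*.

For each desired index $\theta$, a scheme specifies a distribution $P_\theta$ of queries $Q=(Q_v)_{v\in[N]}$, independent of $W$. Server $v$ returns an answer $A_v$, which is a function of $Q_v$ and its contents. The length of $A_v$ is determined by $Q_v$. We require:

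* **Correctness.** Under $P_\theta$, the file $W_\theta$ is a function of $(Q,A)$.
* **Perfect privacy.** For each $T\in\mathcal T$, the law of $Q_T$ does not depend on $\theta$.

Let $d_v$ be the expected length of $A_v$, so that $d_v\ge H(A_v\mid Q)$. The optimal download $D$ is the infimum of $\sum_vd_v$ over all file sizes and all schemes, linear or not. The *capacity* is $C=1/D$.

Our results also hold if answers must have fixed lengths. Our schemes have rational probabilities, say with common denominator $B$. List each query tuple $M$ exactly $BP_\theta(M)$ times, and apply the list in uniformly random order to $B$ blocks of the files. A colluding set sees a random ordering of a multiset that does not depend on $\theta$, and each server's total answer length is constant.

### Previous results

The literature is quoted from memory.

**With collusion.** Raviv, Tamo and Yaakobi [1] achieve rate $1/N$ on every graph, privately against sets that induce forests. For regular graphs and $t\ge2$ they prove $C\le2/N$. Their open problems include:

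* closing this gap (Problem 1);
* improving collusion resistance for higher replication factors (Problem 2);
* finding any nontrivial scheme that resists colluding cycles (Problem 5).

Jia and Jafar [2] study the limit of infinitely many files per replica set. There the capacity vanishes unless every file has more than $t$ copies. Sun and Jafar [3] determine the capacity when every server stores everything. I know of no determination of the $t$-private capacity of $K_N$ for any $2\le t<N$, nor of its order of magnitude for fixed $t\ge3$.

**Without collusion.** The capacity is known for a few families, including cycles [4] and paths [6]. Sadeh, Gu and Tamo [5] give general bounds and show that stars have capacity $\Theta(N^{-1/2})$. For $K_{a,b}$ with $a\le b$, Kong et al. [6] place it between $\Omega(1/(a\sqrt b))$ and $O(1/\sqrt{ab})$. For $K_N$, Ge, Wang, Xu and Zhang [7] prove
$$4/3-o(1)\le NC\le 1.393+o(1).$$
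Their upper bound also applies under collusion, and it is the best one I know there.

### New results

Call a replication system *symmetric* if the number of files stored on exactly the set $S$ depends only on $|S|$.

**Theorem 1 (exact capacity).** *Consider a symmetric replication system in which every file has at least two copies. Let $2\le t\le N-2$, let $e=e(T)$ for $|T|=t$, and assume $e\ge t-1$. The $t$-private capacity is*
$$C=\frac{t}{N(e+1)}.$$
*In particular, for all $2\le t\le N-2$,*
$$C_t(K_N)=\frac{2t}{N(t^2-t+2)}.$$

Thus $K_N$ has capacity $1/N$, $3/(4N)$ and $4/(7N)$ for $t=2,3,4$. With $m$ files on every $r$-set of servers, where $2\le r<t$, the capacity is $t/\big(N(m\binom tr+1)\big)$.

**Corollary 2.** *The formula for $K_N$ holds for every simple $N$-vertex graph whose vertices can be partitioned into cliques of size at least $t+2$. For fixed $t\ge2$, it therefore holds for almost all graphs.*

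This settles Problem 1 of [1] for almost all graphs: at $t=2$, the rate $1/N$ is optimal.

For general systems and $c\in\{0,1\}$, define the linear program
$$\tau_c=\min\Big\{\sum_v\mu_v:\ \sum_{v\in S}\mu_v\ge e(S)+c\ \text{ for all nonempty }S\in\mathcal T\Big\}.$$

**Theorem 3 (arbitrary storage and collusion).** *For every linear storage system and every collusion pattern,*
$$\tau_0\le D\le\tau_1\le\tau_0+N.$$

For graphs, $\mu\equiv1$ is feasible for $\tau_1$ exactly when all colluding sets induce forests, which is the condition in [1]. But cycles are not a barrier. In a graph of girth $g$, the vector $\mu\equiv1+1/g$ is feasible for $t=g$. For example, the Petersen graph has 5-private download at most 12, although it stores 15 files.

Theorem 3 answers Problems 2 and 5 of [1], with an error independent of the number of files. If each file is replaced by $m$ files stored in the same way, then $D/m\to\tau_0$. This gives the exact leading term in the regime where the capacity of [2] vanishes.

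Without collusion, the additive term $N$ can dominate, and a different parameter governs the capacity. Put
$$\Phi(G)=\inf\Big\{\sum_vx_v:\ x_v>0,\ \ x_ux_v\ge1\text{ for every edge }uv\Big\}.$$

**Theorem 4 (every graph, no collusion).** *For $t=1$ and every simple graph $G$ without isolated vertices,*
$$\Phi(G)/4\le D\le\sqrt2\,\Phi(G).$$

For example, $\Phi(K_{a,b})=2\sqrt{ab}$, which closes the polynomial gap for complete bipartite graphs.

## 2. Lower bounds on the download

We use privacy through the following standard observation.

**Invariance.** Let $T\in\mathcal T$. Any entropy conditioned on $Q$ that involves only the files and the answers $A_T$ has the same value under every $P_\theta$. Indeed, its value at a fixed query tuple depends only on the queries to $T$.

### 2.1 The lower bound in Theorem 3

This extends the single-server argument of Chor et al. [8]. Let $T\in\mathcal T$, and let $Z$ be the contents of the servers outside $T$. Their answers are functions of $(Z,Q)$, so
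$$H(W_i\mid A_T,Z,Q)=0$$
under $P_i$. By invariance, this holds under every $P_\theta$. Hence $(A_T,Z,Q)$ determines all the files, and
$$H(A_T\mid Z,Q)=H(W\mid Z)=e(T).\tag{1}$$
It follows that $\sum_{v\in T}d_v\ge e(T)$. Therefore $D\ge\tau_0$.

### 2.2 The lower bound in Theorem 1

We must improve $e$ to $e+1$. As in [3,5,7], we condition successively on files. The new step compares sets of $t+1$ and $t+2$ servers. The joint entropy of two answers appears in the two resulting inequalities with opposite signs, and privacy against pairs lets us cancel it.

For $U\subseteq[N]$, let $H_U$ and $I_U$ denote entropy and mutual information conditioned on $Q$ and on all files that have a copy outside $U$. Under this conditioning, the answers from outside $U$ are constant.

Let $W[u]$ be the files stored at $u$. For $u\in U$,
$$H_U(\,\cdot\mid W[u])=H_{U-u}(\cdot).$$
Write $J_\theta(U)=H_U(A)$, computed under $P_\theta$. Then
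$$J_\theta(U)-J_\theta(U-u)=I_U(A;W[u]).\tag{2}$$
By (1), $J_\theta(T)=e$ for every $\theta$ whenever $|T|=t$.

We bound (2) in two ways. Let $u,v\in U$ be distinct. Keeping only the answers of $u$ and $v$ gives, for every $\theta$,
$$J_\theta(U)-J_\theta(U-u)\ge H_U(A_u,A_v)-H_{U-u}(A_v).\tag{3}$$

Call $\theta$ *suitable* for $(U,u,v)$ if file $\theta$ is stored at both $u$ and $v$, and nowhere outside $U$. Given $Q$, the pair $(W_\theta,A_u)$ is then both a function of $A$ and a function of $W[u]$. So (2) is at least
$$H_U(W_\theta,A_u)=1+H_U(A_u\mid W_\theta).$$
Since $W_\theta$ is part of $W[v]$, we obtain
$$J_\theta(U)-J_\theta(U-u)\ge1+H_{U-v}(A_u).\tag{4}$$

Because $e\ge1$, some file has between $2$ and $t$ copies. By symmetry of the storage, a suitable $\theta$ exists whenever $|U|\ge t$.

Define two averages:

* $h_j$ is the average of $H_U(A_u)$ over all $j$-sets $U$ and all $u\in U$.
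* $y$ is the average of $H_U(A_u,A_v)$ over all $(t+1)$-sets $U$ and all distinct $u,v\in U$.

Since $t\ge2$, none of the averaged terms depends on $\theta$. Also $h_j\le\frac1N\sum_vd_v$ for every $j$.

**Sets of size $t+1$.** Let $|U|=t+1$, take distinct $u,v\in U$, and choose a suitable $\theta$. Subadditivity and (4) give
$$H_U(A_u,A_v)+\sum_{z\in U-u-v}H_U(A_z)\ \ge\ J_\theta(U)\ \ge\ e+1+H_{U-v}(A_u).$$
Averaging over $(U,u,v)$ yields
$$y+(t-1)h_{t+1}\ge e+1+h_t.\tag{5}$$

**Sets of size $t+2$.** Let $|U|=t+2$, take distinct $u,v,w\in U$, and choose $\theta$ suitable for $(U,u,v)$. Remove $u$ using (4). Then remove $v$ using (3) for the pair $v,w$. This gives
$$\sum_{z\in U}H_U(A_z)\ge J_\theta(U)\ge e+1+H_{U-v}(A_u)+H_{U-u}(A_v,A_w)-H_{U-u-v}(A_w).$$
Averaging over $(U,u,v,w)$ yields
$$(t+2)h_{t+2}\ge e+1+h_{t+1}+y-h_t.\tag{6}$$

Add (5) and (6). Both $y$ and $h_t$ cancel, leaving
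$$(t+2)h_{t+2}+(t-2)h_{t+1}\ge2(e+1).$$
The coefficients on the left are nonnegative and sum to $2t$. Hence every scheme satisfies
$$\sum_vd_v\ge\frac{N(e+1)}t.\tag{7}$$

## 3. The scheme: proof of Theorem 3

The inequality $\tau_1\le\tau_0+N$ follows by adding 1 to every $\mu_v$. It remains to prove $D\le\tau_1$.

The user will send random linear queries that satisfy one secret matrix equation. The constraints defining $\tau_1$ ensure that, as far as a colluding set can see, completely random queries would also satisfy such an equation. This gives nearly perfect privacy, which we then make perfect. The secret matrices play the role of the secret scalars $\gamma_v^{-1}$ in [1].

### 3.1 The basic scheme

Fix a rational optimal solution $\mu$ of $\tau_1$. By grouping stripes, view each file as $\ell$ symbols over an extension field $\mathbb F_q$, with $\ell$ chosen so that all $k_v=\ell\mu_v$ are integers. We keep $\ell$ fixed and let $q\to\infty$. Constants in $O(\cdot)$ may depend on everything except $q$. We have
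$$\sum_{v\in S}k_v\ge\ell e(S)+\ell\qquad(\emptyset\ne S\in\mathcal T),\tag{8}$$
and in particular $k_v\ge\ell$.

Let $V$ be the space of linear functionals on the database $\mathbb F_q^{n\ell}$. Let $X_v\subseteq V$ be the subspace that server $v$ can evaluate, and put $X_S=\sum_{v\in S}X_v$. Then
$$X_{[N]}=V,\qquad\dim(V/X_{S^c})=\ell e(S).$$

An *ordinary query* to $v$ is a column of $k_v$ functionals, that is, an element of $\Omega_v=X_v^{k_v}$. The server returns their values. Let $\omega_\theta\in V^\ell$ be the column of coordinate functionals of $W_\theta$. The user proceeds as follows.

1. Choose independent matrices $Y_v\in\mathbb F_q^{\ell\times k_v}$, each uniform among those of rank $\ell$. Keep them secret.
2. Choose $Q\in\prod_v\Omega_v$ uniformly subject to $\sum_vY_vQ_v=\omega_\theta$.
3. Send $Q_v$ to server $v$, and output $\sum_vY_vA_v=W_\theta$.

Step 2 is possible because $Q_v\mapsto Y_vQ_v$ maps onto $X_v^\ell$. The scheme is always correct, and it downloads $\sum_vk_v/\ell=\tau_1$ files. For $K_N$, we may take $\ell=t$ and $k_v=\binom t2+1$ (see §4).

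### 3.2 A colluding set sees almost uniform queries

Fix a nonempty $T\in\mathcal T$. Let $\lambda_T$ be the uniform law on $\Omega_T=\prod_{v\in T}\Omega_v$. A bar denotes the image in $\bar V=V/X_{T^c}$, a space of dimension $b=\ell e(T)$.

Call $M\in\Omega_T$ *spanning* if the entries of $\bar M$ span $\bar V$. Call it *robust* if, for each $v\in T$, they still span $\bar V$ after the first $\ell$ entries of $\bar M_v$ are deleted.

**Lemma 5.** *A uniform $M\in\Omega_T$ is robust with probability at least $1-|T|b/q$.*

*Proof.* We use the defect form of Rado's theorem [9]. Given subspaces $B_1,\dots,B_s$, the largest possible rank of vectors $z_1\in B_1,\dots,z_s\in B_s$ is
$$\min_{I\subseteq[s]}\Big(s-|I|+\dim\sum_{i\in I}B_i\Big).$$

Fix $v\in T$. Put $k'_v=k_v-\ell$, and $k'_u=k_u$ for $u\ne v$. Apply the theorem to $k'_u$ copies of $\bar X_u$ for each $u\in T$.

Given $I$, let $S$ be the set of servers in $T$ with no copy in $I$. By (8), or trivially if $S$ is empty,
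$$s-|I|\ge\sum_{u\in S}k'_u\ge\ell e(S).$$
Since $X_{T\setminus S}+X_{T^c}=X_{S^c}$, we also have
$$\dim\sum_{i\in I}B_i=\dim\bar X_{T\setminus S}=b-\ell e(S).$$

So some choice of the undeleted entries has rank $b$. Thus some $b\times b$ minor is a nonzero polynomial of degree $b$ in the coordinates of $M$. By the Schwartz–Zippel lemma, it vanishes with probability at most $b/q$. A union bound over $v$ finishes the proof. ∎

**Lemma 6.** *For every $\theta$, the law of $Q_T$ is within total variation distance $|T|(b+\ell)/q$ of $\lambda_T$.*

*Proof.* Given $Y$, the tuple $Q$ is uniform on an affine space, so $Q_T$ is uniform on the projection of that space. The sum $\sum_{v\notin T}Y_vQ_v$ can take any value in $X_{T^c}^{\ell}$. The projection therefore consists of those $M\in\Omega_T$ with
$$\sum_{v\in T}Y_v\bar M_v=\bar\omega_\theta.\tag{9}$$
The left side is a linear map of $M$ onto $\bar V^\ell$. So a fraction $q^{-\ell b}$ of $\Omega_T$ satisfies (9), and
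$$P_\theta(Q_T=M)=\lambda_T(M)\,q^{\ell b}\,\Pr_Y[(9)].\tag{10}$$

Fix a robust $M$. Temporarily let the matrices $Y_v$, $v\in T$, be uniform with no rank restriction.

For any one $v\in T$, robustness implies that (9) has probability exactly $q^{-\ell b}$, even after the first $\ell$ columns of $Y_v$ are fixed. Conditioned on (9), these columns therefore form a uniform $\ell\times\ell$ matrix. It is singular with probability at most $\ell/q$. Consequently,
$$\Pr[(9)\text{ holds and every }Y_v\text{ has rank }\ell]\ge q^{-\ell b}(1-|T|\ell/q).$$
The probability of (9) conditioned on full ranks is at least as large. By (10),
$$P_\theta(Q_T=M)\ge(1-|T|\ell/q)\,\lambda_T(M)$$
for every robust $M$. Together with Lemma 5, this proves the claim. ∎

### 3.3 Making privacy perfect

Allow one more query, $\star$, meaning "send everything you store". With small probability, we send ordinary queries to a set $S\in\mathcal T$ and $\star$ to everyone else. These rare events are chosen to cancel the leakage exactly. The correction is similar in spirit to the passage from almost $k$-wise independence to exact $k$-wise independence in [10].

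A tuple $M\in\Omega_S$ is spanning exactly when its entries, together with $X_{S^c}$, span $V$. This has two consequences.

* The restriction of a spanning tuple to a subset of $S$ is spanning. This includes the empty tuple.
* If $S$ receives a spanning tuple and all other servers receive $\star$, the user learns the whole database.

Let $P'_\theta$ be the restriction of $P_\theta$, without renormalization, to the event that $Q_S$ is spanning for every $S\in\mathcal T$. By Lemmas 5 and 6, this removes mass $O(1/q)$.

Write $(\cdot)_S$ for the marginal of a measure on $\Omega_S$. Process the sets $S\in\mathcal T$ in order of decreasing size, ending with $\emptyset$, and define measures on $\Omega_S$ by
$$m_{\theta,S}=(P'_\theta)_S+\sum_{R\in\mathcal T,\ R\supsetneq S}(\nu_{\theta,R})_S,\qquad m_S=\max_\theta m_{\theta,S},\qquad\nu_{\theta,S}=m_S-m_{\theta,S}.$$
The maximum is pointwise, so $\nu_{\theta,S}\ge0$.

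We claim that each $\nu_{\theta,S}$ is supported on spanning tuples and has mass $O(1/q)$. Assume this for all strict supersets of $S$. Then every $m_{\theta,S}$ is supported on spanning tuples. By Lemma 6, it is within $O(1/q)$ of $\lambda_S$ in $\ell_1$ distance. The claim for $S$ follows from
$$0\le\nu_{\theta,S}\le\sum_{\theta'}|m_{\theta',S}-m_{\theta,S}|.$$

Regard $\nu_{\theta,S}$ as a measure on full query tuples by placing $\star$ outside $S$, and put
$$\widetilde P_\theta=P'_\theta+\sum_{S\in\mathcal T}\nu_{\theta,S}.$$
By construction, for every $S\in\mathcal T$ and $M\in\Omega_S$,
$$\widetilde P_\theta(Q_S=M)=m_S(M),\tag{11}$$
which does not depend on $\theta$. Taking $S=\emptyset$ shows that all the $\widetilde P_\theta$ have the same total mass, $1+O(1/q)$. Divide by this mass to obtain the final query distributions.

*Privacy.* Let $T\in\mathcal T$. In the indicator of any value of $Q_T$, substitute
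$$\mathbf 1[Q_v=\star]=1-\sum_{M_v\in\Omega_v}\mathbf 1[Q_v=M_v].$$
This expresses its probability as a fixed linear combination of the quantities (11) with $S\subseteq T$. Hence the law of $Q_T$ does not depend on $\theta$.

*Correctness.* Every possible query tuple either comes from the basic scheme for $\theta$ or reveals the whole database.

*Download.* A query $\star$ occurs with probability $O(1/q)$, and it costs at most $n$ files per server. The expected download is therefore at most $\tau_1+O(1/q)$.

Letting $q\to\infty$ gives $D\le\tau_1$. With §2.1, this proves Theorem 3. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Theorem 1.** Suppose each $r$-set is the replica set of $m_r$ files. A set $S$ of size $j$ then has
$$e(S)=e_j:=\sum_{r\ge2}m_r\binom jr,$$
which is a convex sequence in $j$.

Put $\mu=(e+1)/t$. The sequence $j\mu-e_j-1$ is concave. It equals $\mu-1\ge0$ at $j=1$ and equals $0$ at $j=t$. It is therefore nonnegative for $1\le j\le t$, so the constant vector $\mu$ is feasible for $\tau_1$. Theorem 3 gives $D\le N(e+1)/t$, which matches (7). ∎

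**Corollary 2.** In a simple graph, $e(S)\le\binom{|S|}2$. So the constant vector $\mu=(\binom t2+1)/t$ remains feasible, and $D\le N\mu$.

Conversely, let $K$ be a clique of the partition. In any scheme, fix all files other than the edges of $K$ to constants. The servers outside $K$ then hold no information, and we obtain a $t$-private scheme for $K$. By (7), $\sum_{v\in K}d_v\ge|K|\mu$. Summing over the partition gives $D\ge N\mu$.

By a theorem of Alon and Füredi [11], the random graph $G(N,1/2)$ contains a copy of any prescribed $N$-vertex graph of bounded maximum degree with probability tending to 1. Apply this to a disjoint union of cliques with sizes between $t+2$ and $2t+3$. ∎

## 5. No collusion: proof of Theorem 4

Both directions build on the square-root tradeoff found for stars in [5].

### 5.1 Lower bound

For every vertex $u$ and every set $S$ of its neighbours, we claim that
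$$d_u\ge|S|\Big(1-\sum_{w\in S}d_w\Big).\tag{12}$$
Let $Z$ consist of all files other than $W_{uw}$, $w\in S$. Given $(Z,Q)$, only $A_u$ and $A_S$ can be nonconstant. For $v\in S$, correctness for the file $uv$ gives
$$1=I(W_{uv};A_u,A_S\mid Z,Q)\le I(W_{uv};A_u\mid Z,Q)+\sum_{w\in S}d_w.$$
By invariance, the mutual information on the right does not depend on the desired index. Since the files are independent, its sum over $v\in S$ is at most $H(A_u\mid Z,Q)\le d_u$. This proves (12).

Call $u$ *heavy* if $d_u\ge1/2$, and *light* otherwise. By (12) with $|S|=1$, every neighbour of a light vertex is heavy.

For heavy $u$, call a neighbour $w$ *cheap for $u$* if $d_w<3/(16d_u)$. There are fewer than $2d_u$ such neighbours. Otherwise, apply (12) to $s=\lceil2d_u\rceil$ of them. With $\sigma=s/d_u\in[2,4]$, this gives $1>\sigma(1-3\sigma/16)$, which is false throughout $[2,4]$.

Now set
$$x_u=2d_u\quad(u\text{ heavy}),\qquad x_w=\max_{u\sim w}\frac1{2d_u}\quad(w\text{ light}).$$
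This vector is feasible for $\Phi(G)$. Assign each light $w$ to a neighbour $u$ attaining the maximum.

If $w$ is not cheap for that $u$, then $x_w\le\frac83d_w$. The vertices that are assigned to $u$ and cheap for $u$ have total weight less than $1$, which is at most $2d_u$. Hence
$$\Phi(G)\le4\sum_{u\text{ heavy}}d_u+\frac83\sum_{w\text{ light}}d_w\le4\sum_vd_v.$$

### 5.2 Upper bound

Let $x$ be feasible for $\Phi(G)$, and put $a_v=\lfloor\log_2x_v+\frac12\rfloor$. Then $2^{a_v}\le\sqrt2\,x_v$. On every edge $a_u+a_v>-1$, and hence $a_u+a_v\ge0$.

Call $v$ *large* if $a_v\ge0$, and *small* otherwise. Every neighbour $u$ of a small vertex $w$ is large, with $a_u\ge|a_w|$.

Let the files be bits. The user chooses, uniformly and independently:

* a secret binary string $z$ of length $\max_v|a_v|$;
* a label $c_w\in\{0,1\}^{|a_w|}$ for each small $w$;
* a bit $\beta_{uv}$ for each edge between large vertices.

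A small server $w$ is told only whether $c_w$ is a prefix of $z$. If so, it returns the sum of its files modulo 2. Otherwise it returns nothing.

A large server $u$ receives the labels of its small neighbours and the bits on its other edges. For every $s\in\{0,1\}^{a_u}$ it returns
$$\sum_{\substack{w\sim u\text{ small}\\c_w\text{ a prefix of }s}}W_{uw}+\sum_{v\sim u\text{ large}}\beta_{uv}W_{uv}\pmod 2.$$

To retrieve the file $uv$, where $u$ is large, the user first changes one entry of the query to $u$ alone.

* If $v$ is large, flip $\beta_{uv}$.
* If $v$ is small, let $z'$ be the prefix of $z$ of length $|a_v|$. If $c_v\ne z'$, replace $c_v$ by $c'=z'$. If $c_v=z'$, replace it by a uniform string $c'\ne z'$ of the same length.

*Correctness.* From each large server, take the bit whose index $s$ is a prefix of $z$. Add these bits and all answers of small servers. Each undesired file occurs at both of its endpoints or at neither. The desired file occurs at exactly one. So the sum is $W_{uv}$.

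*Privacy.* Only the query to $u$ was changed. A flipped uniform bit is still uniform and independent of the rest. The label $c'$ is independent of all other entries of the query to $u$. It is also uniform, because adding a fixed string to each of $z',c_v,c'$ preserves their joint law. So every server's query has a law that does not depend on the desired file.

*Download.* Server $v$ returns $2^{a_v}$ bits in expectation. Thus $D\le\sqrt2\sum_vx_v$, and taking the infimum over $x$ proves Theorem 4. ∎

## 6. What remains open

For $K_N$, the exact capacity is now known for every $t$ except $1$ and $N-1$; at $t=N$, equation (1) forces a full download. At $t=N-1$, Theorem 3 determines it within a factor $1+1/\binom{N-1}2$. At $t=1$, we do not improve the constants of [7]. For very unbalanced graphs with collusion, such as stars, the additive error $N$ in Theorem 3 can exceed the main term. Finally, the basic scheme of §3.1 needs only linear algebra, but we do not claim that the correction in §3.3 can be sampled efficiently.
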